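\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, mathrsfs, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Ding}{Ding}
\newcommand{\dival}{\mathrm{DivVal}}
\newcommand{\JNA}{J^{\mathrm{NA}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
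\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant $K$-stability without the MMP]{The delta-invariant criterion for equivariant $K$-stability without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a klt Fano variety and let $G \subset \aut(X)$ be a closed connected subgroup. We give a short proof of Golota's theorem that $\delta_G(X)$ detects $G$-equivariant uniform $K$-stability and $K$-semistability, as well as their Ding analogues. The proof needs neither the minimal model program nor multiplier ideals. Its main step consists in differentiating sections of a big divisor and summing a telescoping series.
\end{abstract}

\maketitle

\section{Introduction}

The $K$-stability of a Fano variety $X$ is defined through the Donaldson--Futaki invariants of its test configurations. In practice it is checked with the valuative criterion of K.~Fujita \cite{Fuj19a} and C.~Li \cite{Li17}, which compares the log discrepancy $A(v)$ of a divisorial valuation $v$ with the expected vanishing order $S(v)$ of $-K_X$. The infimum of $A/S$ is the $\delta$-invariant of \cite{FO18, BlJ20}. Golota \cite{Gol19} took the infimum over $G$-invariant divisorial valuations only, and proved the following statement about the resulting invariant $\delta_G(X)$.

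\begin{thm}[{\cite{Gol19}}; see Theorem \ref{thm:Main} below] \label{thm:Main1}
Let $X$ be a klt $\QQ$-Fano variety and let $G \subset \aut(X)$ be a closed connected subgroup. Each of $G$-equivariant uniform $K$-stability and $G$-equivariant uniform Ding-stability of $X$ is equivalent to $\delta_G(X) > 1$. Each of the two corresponding semistability conditions is equivalent to $\delta_G(X) \geqslant 1$.
\end{thm}

Z.~Zhu \cite{Zhu19} independently found a criterion for arbitrary groups, and Zhuang \cite{Zhg21} later showed that equivariant $K$-semistability implies $K$-semistability. The difficulty in Theorem \ref{thm:Main1} is to produce a test configuration with small Donaldson--Futaki invariant from a valuation with small $A/S$. In \cite{Fuj19a, Gol19, Zhu19} one first produces a test configuration with small Ding invariant, and then modifies it by the procedure of Li and Xu \cite{LX14}. This takes a base change and several runs of the minimal model program, and the invariants and the group action must be followed through each step.

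A second route has opened recently. C.~Li \cite{Li21} expressed the Mabuchi functional of a big model through positive intersection products, and reduced its approximation by test configurations to a conjecture on discrepancies in Fujita approximations. Trusiani \cite{Tru26} proved that conjecture. He bounds the discrepancies in terms of multiplier ideals, compares these with base ideals by means of asymptotic multiplier ideals, and concludes by orthogonality along the augmented base locus. Fang, Han and Xia \cite[Appendix A]{FHX26} carried the method over to klt varieties, using their theorem on envelopes of non-Archimedean psh functions.

The purpose of this note is to prove Theorem \ref{thm:Main1} without either set of tools. The hard implication is an immediate consequence of the following statement.

\begin{prop}[see Proposition \ref{prop:Approx} below]
For every prime divisor $E$ over $X$ there is a sequence of normal test configurations, equivariant for the stabilizer of $\ord_E$ in $\aut(X)$, along which
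$$\lim \DF = A(E) - S(E) \qquad \mbox{and} \qquad \liminf \JNA \geqslant \frac{S(E)}{\dim X}.$$
\end{prop}

The test configurations are essentially the blow-ups of flag ideals used in \cite{Fuj19a}. As in \cite{Li21}, we regard them as the moving parts $M_k$ of the linear systems $|kD|$ for a single big divisor $D$. As in \cite{Tru26}, the discrepancy term in $\DF$ is bounded by the amount by which the base ideal of $|kD|$ grows under differentiation. The step which, to our knowledge, is new is the control of this growth. Derivatives of sections of $kD$ give sections of $(k+c)D$, with $c$ independent of $k$. So a large discrepancy term at level $k$ forces a large jump of the self-intersection from $M_k$ to $M_{k+c}$. If this happened for all large $k$, the jumps would add up to more than the volume of $D$ allows.

Section 2 contains definitions and a count of sections. In Section 3 we carry out the argument just described, and in Section 4 we prove the theorem. The outside results that we use are resolution of singularities, two textbook facts on volumes (Siu's inequality and T.~Fujita's approximation theorem), and the elementary description of $\Gm$-invariant valuations on $X \times \PP^1$.

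\section{Preliminary definitions}

\subsection{Notation and conventions}
The ground field is $\CC$. Throughout, $X$ is a $\QQ$-Fano variety of dimension $n \geqslant 1$, that is, a projective klt variety with $L = -K_X$ ample. We put $V = L^n$, and $R_m = H^0(X, mL)$ when $mL$ is Cartier. Pullbacks of $\QQ$-Cartier divisors are denoted by the same letter as the divisors themselves.

We use the basic properties of the volume \cite[Sections 2.2.C and 11.4.A]{Laz04} freely. It is a limit, it is continuous and invariant under birational pullback, it does not decrease when an effective divisor is added, and on nef divisors it is the top self-intersection. If $P$ and $N$ are nef $\QQ$-divisors on a projective variety of dimension $n+1$, then
\begin{equation} \label{eq:Siu}
\Vol(P + \tau N) \geqslant P^{n+1} + (n+1)\tau\, P^n \cdot N \qquad \mbox{for all } \tau \in \QQ.
\end{equation}
For $\tau \geqslant 0$ this follows from the binomial formula, and for $\tau < 0$ it is Siu's inequality \cite[Theorem 2.2.15]{Laz04}.

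\subsection{Valuations and the invariant $\delta_G$}
For a prime divisor $E$ on a resolution $Y \to X$ we set
$$A(E) = 1 + \ord_E K_{Y/X}, \qquad S(E) = \frac1V \int_0^\infty \Vol(L - uE)\,du > 0.$$
We extend $A$ and $S$ homogeneously to the divisorial valuations $v = q \ord_E$, $q > 0$, and by zero to the trivial valuation. In both cases we write $\FF_v^u R_m = \{s \in R_m \mid v(s) \geqslant u\}$. We have the well-known bound
\begin{equation} \label{eq:TS}
v(s) \leqslant (n+1)\,m\,S(v) \qquad \mbox{for } 0 \neq s \in R_m.
\end{equation}
Indeed, if $\tau = \ord_E(s)/m > 0$, then $L - \tau E$ is $\QQ$-linearly equivalent to an effective divisor. Hence $\Vol(L - uE) \geqslant (1 - u/\tau)^n V$ on $[0, \tau]$, and so $S(E) \geqslant \tau/(n+1)$.

\begin{defi}[\cite{Gol19}]
Let $G \subset \aut(X)$ be a closed connected subgroup, and let $\dival^G_X$ be the set of $G$-invariant divisorial valuations. Then
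$$\delta_G(X) = \inf_{v \in \dival^G_X} \frac{A(v)}{S(v)},$$
where the infimum over the empty set is $+\infty$.
\end{defi}

\subsection{Divisors over $X \times \PP^1$}
Let $t$ be the coordinate on $\PP^1$, with the standard action of $\Gm$.

\begin{defi}
A \emph{model} is a smooth projective $\Gm$-variety $W$ with an equivariant birational morphism $\pi \colon W \to X \times \PP^1$. We denote by $W_0$ the fiber over $t = 0$, and put $K_\pi = K_W - \pi^*K_{X \times \PP^1}$, so that $K_{W/\PP^1} = -L + K_\pi$. A \emph{boundary component} of $W$ is a prime divisor which is $\pi$-exceptional or lies in $W_0$. We write $\Lambda_W$ for the space of $\QQ$-divisors $xL + B$, where $x \in \QQ$ and $B$ is a combination of boundary components.
\end{defi}

Let $F$ be a component of $W_0$ of multiplicity $b_F$. Put $w_F = b_F^{-1}\ord_F$, and let $v_F$ be the restriction of $w_F$ to $\CC(X) \subset \CC(X)(t)$. As $w_F$ is $\Gm$-invariant, the valuation $v_F$ is divisorial or trivial, and
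\begin{equation} \label{eq:Gauss}
w_F\Big(\sum_j f_j t^j\Big) = \min_j \big(v_F(f_j) + j\big), \qquad \frac{1 + \ord_F K_\pi}{b_F} = 1 + A(v_F)
\end{equation}
for Laurent polynomials with coefficients $f_j \in \CC(X)$; see \cite[Section 4]{BHJ17}.

\begin{lem} \label{lem:Count}
Let $v = v_F$, and let $xL + B \in \Lambda_W$ satisfy $x > 0$ and $y = w_F(B) \geqslant 0$. For sufficiently divisible $m$ we have
\begin{equation} \label{eq:Sections}
H^0\big(W, m(xL + B)\big) \subset \bigoplus_{j \geqslant 0} t^{-j}\,\FF_v^{j - my} R_{mx}.
\end{equation}
Consequently
$$\Vol(xL + B) \leqslant (n+1)\,V x^n \big(xS(v) + y\big),$$
with equality if \eqref{eq:Sections} is an equality for all sufficiently divisible $m$.
\end{lem}

\begin{proof}
A section of $m(xL + B)$ is a rational section of $mxL$ on the normal variety $X \times \PP^1$ with no poles outside $X \times \{0\}$. It is therefore a finite sum $\sum_{j \geqslant 0} t^{-j}s_j$ with $s_j \in R_{mx}$. By \eqref{eq:Gauss}, the condition on its pole along $F$ says that $v(s_j) - j \geqslant -my$ for all $j$. This proves \eqref{eq:Sections}.

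Up to an error $O(m^n)$, the right hand side of \eqref{eq:Sections} has dimension
$$my \dim R_{mx} + mx \int_0^\infty \dim \FF_v^{mxu} R_{mx}\,du.$$
By \eqref{eq:TS} and dominated convergence, this equals $V x^n (y + xS(v))\, m^{n+1}/n! + o(m^{n+1})$.
\end{proof}

\section{Moving parts of big divisors}

In this section $W$ is any smooth projective variety of dimension $n+1$. Let $\Sigma$ be a nonempty linear system on $W$ with base ideal $\fa$. A \emph{resolution} of $\Sigma$ is a birational morphism $W' \to W$, with $W'$ smooth and projective, such that $\fa\OO_{W'}$ is invertible. The pullback of $\Sigma$ is then the sum of a fixed divisor and a free linear system, whose class $M$ we call the \emph{moving part}. By the projection formula, the numbers $M^{n+1}$, $M^n \cdot K_{W'/W}$ and $M^n \cdot N$, for a divisor $N$ on $W$, do not depend on the resolution. The number $M^{n+1} = \Vol(M)$ does not decrease when $\Sigma$ is enlarged.

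\subsection{Derivatives and discrepancies}
Let $\fa' \supset \fa$ be the ideal generated locally by the elements of $\fa$ and their first partial derivatives. The next lemma is a form of the key estimate of \cite{Tru26}, which is also derived from such Jacobian ideals; an algebraic proof of that estimate is given in Boucksom's appendix to the same paper.

\begin{lem} \label{lem:Jacobian}
If $\Theta \subset W'$ is a prime divisor with $M^n \cdot \Theta > 0$, then
$$\ord_\Theta K_{W'/W} \leqslant (n+1)\big(\ord_\Theta \fa - \ord_\Theta \fa'\big).$$
\end{lem}

\begin{proof}
Put $r = \ord_\Theta \fa$. We work near the generic point of the image of $\Theta$ in $W$, where we choose \'etale coordinates $z_0, \ldots, z_n$. The morphism given by $\Sigma$ on $W'$ is generically finite on $\Theta$. So there are local equations $f_0, \ldots, f_n \in \fa$ of members of $\Sigma$ such that $\ord_\Theta f_0 = r$ and the ratios $g_i = f_i/f_0$, $1 \leqslant i \leqslant n$, restrict to algebraically independent functions on $\Theta$.

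If $r = 0$, the $g_i$ are regular at the generic point of the image of $\Theta$. This image then has dimension $n$, so $\Theta$ is not exceptional and $\ord_\Theta K_{W'/W} = 0$.

Suppose that $r > 0$, and consider the identity
$$\det\Big(\frac{\partial f_i}{\partial z_j}\Big)\, dz_0 \wedge \dots \wedge dz_n = df_0 \wedge \dots \wedge df_n = f_0^{n+1}\, \frac{df_0}{f_0} \wedge dg_1 \wedge \dots \wedge dg_n.$$
The form $\frac{df_0}{f_0} \wedge dg_1 \wedge \dots \wedge dg_n$ has a simple pole along $\Theta$, since its residue $r\,(dg_1 \wedge \dots \wedge dg_n)|_\Theta$ is nonzero. So the right hand side, as a form on $W'$, has order $(n+1)r - 1$ along $\Theta$. The left hand side has order at least $(n+1)\ord_\Theta \fa' + \ord_\Theta K_{W'/W}$.
\end{proof}

\subsection{The telescoping argument} \label{sec:Tele}
Let $D = H + Z$, where $H$ is an ample and $Z$ an effective $\QQ$-divisor on $W$. We first recall that sections of all multiples of $D$ can be differentiated at the cost of one fixed twist. (Differentiation of sections is a classical device; see for instance \cite{EKL95}.)

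Fix $c_0 > 0$ with $c_0D$ integral, and let $\mathscr{A}$ be the sheaf of degree-preserving $\CC$-derivations of the graded algebra $\bigoplus_{i \geqslant 0} \OO_W(ic_0D)$. Locally this algebra is a polynomial ring $\OO_W[\sigma]$, and $\mathscr{A}$ is free with basis $\sigma\,\partial/\partial\sigma, \partial/\partial z_0, \ldots, \partial/\partial z_n$. Fix a multiple $c$ of $c_0$ such that $cH$ is integral and very ample and $\mathscr{A}(cH)$ is globally generated. Any sufficiently divisible $c$ will do. From now on \emph{the index $k$ runs over the positive multiples of $c$}.

Let $\fa_k$ be the base ideal of $|kD|$. The sections $\xi(s)$, with $\xi \in H^0(W, \mathscr{A}(cH))$ and $s \in H^0(W, kD)$, span a linear system
$$\Sigma'_k \subset |kD + cH|.$$
By global generation and the local description of $\mathscr{A}$, its base ideal is $\fa'_k$.

Let $W_k \to W$ be a resolution of both $|kD|$ and $\Sigma'_k$. Let $M_k$ be the moving part of $|kD|$, and put $P_k = M_k/k$. Fujita's approximation theorem, in the form \cite[Theorem 11.4.11]{Laz04}, states that $\limsup P_k^{n+1} = \Vol(D)$. Since $M_k^{n+1}$ is nondecreasing in $k$ and $M_{ik}^{n+1} \geqslant i^{n+1}M_k^{n+1}$, this is a limit:
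\begin{equation} \label{eq:Fujita}
\lim_{k \to \infty} P_k^{n+1} = \Vol(D).
\end{equation}

The following proposition is the case of the main result of \cite{Tru26} that we need.

\begin{prop} \label{prop:Tele}
If $P_k^n \cdot H \to \Vol(D)$, then $\liminf_{k \to \infty} P_k^n \cdot K_{W_k/W} = 0$.
\end{prop}

\begin{proof}
Let $Q_k \geqslant 0$ be the divisor of $\fa_k$ minus the divisor of $\fa'_k$ on $W_k$. Lemma \ref{lem:Jacobian} gives
$$0 \leqslant P_k^n \cdot K_{W_k/W} \leqslant (n+1)\,P_k^n \cdot Q_k,$$
so it suffices to show that $\liminf P_k^n \cdot Q_k = 0$.

The moving part of $\Sigma'_k$ is $M' = M_k + cH + Q_k$. Since $\Sigma'_k + cZ \subset |(k+c)D|$, we have $M_{k+c}^{n+1} \geqslant (M')^{n+1}$. The divisors $M'$, $M_k$ and $H$ are nef and $Q_k$ is effective, so
\begin{align*}
M_{k+c}^{n+1} \geqslant (M')^{n+1} &= (M_k + cH)^{n+1} + \sum_{i=0}^n (M')^i \cdot (M_k + cH)^{n-i} \cdot Q_k \\
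&\geqslant M_k^{n+1} + (n+1)c\,M_k^n \cdot H + M_k^n \cdot Q_k.
\end{align*}
Suppose that $P_k^n \cdot Q_k \geqslant 2\eta > 0$ for all large $k$. By the hypothesis on $H$ we obtain
$$M_{k+c}^{n+1} - M_k^{n+1} \geqslant \big((n+1)c\Vol(D) + \eta\big)\,k^n$$
for all large $k$. The sum of $k^n$ over the multiples of $c$ below $l$ is asymptotic to $l^{n+1}/((n+1)c)$. Adding up these inequalities therefore gives
$$\lim_{l \to \infty} P_l^{n+1} \geqslant \Vol(D) + \frac{\eta}{(n+1)c},$$
which contradicts \eqref{eq:Fujita}.
\end{proof}

\section{Equivariant $K$-stability}

\subsection{Test configurations and their invariants}
Our definitions are those of \cite{Fuj19a, Gol19}. All test configurations are normal, and we always compactify them over $\PP^1$.

\begin{defi}
A \emph{test configuration} $(\XX, \LL)$ for $(X, L)$ consists of a normal projective $\Gm$-variety $\XX$ with an equivariant morphism to $\PP^1$, a relatively semiample equivariant $\QQ$-line bundle $\LL$, and an equivariant identification of $(\XX \setminus \XX_0, \LL)$ with $(X \times (\PP^1 \setminus \{0\}), L)$ over $\PP^1 \setminus \{0\}$. It is \emph{$G$-equivariant} if the action of $G$ on the factor $X$ extends to $(\XX, \LL)$.
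\end{defi}

\begin{defi}
Let $\Delta$ be the $\QQ$-divisor supported on $\XX_0$ with $\Delta \sim_\QQ -K_{\XX/\PP^1} - \LL$. Let $\lct(\XX, \Delta; \XX_0)$ be the largest real number $\tau$ such that $(\XX, \Delta + \tau\XX_0)$ is sub log canonical. Put
$$e(\LL) = \frac{\LL^{n+1}}{(n+1)V}, \qquad \lambda(\LL) = \frac{L^n \cdot \LL}{V},$$
where the second number is computed on a model dominating $\XX$. The norm, the Donaldson--Futaki invariant and the Ding invariant of $(\XX, \LL)$ are
$$\JNA = \lambda(\LL) - e(\LL), \qquad \DF = n\,e(\LL) + \frac{\LL^n \cdot K_{\XX/\PP^1}}{V}, \qquad \Ding = \lct(\XX, \Delta; \XX_0) - 1 - e(\LL).$$
\end{defi}

These three invariants do not change when a rational multiple of $\XX_0$ is added to $\LL$.

\begin{defi}
The variety $X$ is \emph{$G$-equivariantly uniformly $K$-stable} if there is $\varepsilon > 0$ such that $\DF \geqslant \varepsilon\JNA$ on all $G$-equivariant test configurations. It is \emph{$G$-equivariantly $K$-semistable} if this holds with $\varepsilon = 0$. Replacing $\DF$ by $\Ding$ gives the two notions of Ding-stability.
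\end{defi}

\subsection{The main result}

\begin{thm} \label{thm:Main}
For a $\QQ$-Fano variety $X$ and a closed connected subgroup $G \subset \aut(X)$, the following are equivalent:
\begin{enumerate}
\item $X$ is $G$-equivariantly uniformly $K$-stable (resp.\ $K$-semistable);
\item $X$ is $G$-equivariantly uniformly Ding-stable (resp.\ Ding-semistable);
\item $\delta_G(X) > 1$ (resp.\ $\delta_G(X) \geqslant 1$).
\end{enumerate}
\end{thm}

We prove $(1) \Rightarrow (3) \Rightarrow (2) \Rightarrow (1)$. The first two implications come from Propositions \ref{prop:Approx} and \ref{prop:Ding}.

\begin{prop} \label{prop:Approx}
Let $E$ be a prime divisor over $X$, and let $G \subset \aut(X)$ be a closed subgroup fixing $v = \ord_E$. There is a sequence of $G$-equivariant test configurations along which
$$\lim \DF = A(E) - S(E) \qquad \mbox{and} \qquad \liminf \JNA \geqslant S(E)/n.$$
\end{prop}

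\begin{proof}
We write $A = A(E)$ and $S = S(E)$.

\emph{Step 1: a big divisor.} By successive blow-ups with centers lying over subsets of codimension at least two in $X$, we find a resolution $Y \to X$ on which $E$ is a smooth divisor (Hironaka's theorem and \cite[Lemma 2.45]{KM98}). It need not be $G$-equivariant. Let $W$ be the blow-up of $Y \times \PP^1$ along $E \times \{0\}$. This is a model with $W_0 = F + Y'$, where $F$ is the exceptional divisor and $Y'$ is the strict transform of $Y \times \{0\}$. We have $v_F = v$ and $\ord_F K_\pi = A$.

By construction there is a $\pi$-exceptional divisor $\Gamma$ such that $-\Gamma$ is $\pi$-ample. Since $L + W_0$ is the pullback of an ample divisor on $X \times \PP^1$, we can fix a small rational $\gamma > 0$ such that
$$H = L + W_0 - \gamma\Gamma \ \mbox{ is ample} \qquad \mbox{and} \qquad a = \ord_F(W_0 - \gamma\Gamma) > 0.$$
Let $Z$ be a large multiple of the sum of all boundary components other than $F$, and write $D = H + Z = L + B_D$. Then $B_D$ is effective, $\ord_F B_D = a$ and $\ord_{Y'} B_D \geqslant a + (n+1)S$. We use the notation $c$, $W_k$, $P_k$ of Section \ref{sec:Tele} for this decomposition of $D$, with $c$ so divisible that $cL$ is Cartier and globally generated. We claim that
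\begin{equation} \label{eq:Uk}
H^0(W, kD) = U_k := \bigoplus_{j \geqslant 0} t^{-j}\,\FF_v^{j - ka}R_k.
\end{equation}
One inclusion is \eqref{eq:Sections}. Conversely, a nonzero element $t^{-j}s$ of $U_k$ has poles only along $F$ and $Y'$. The first has order at most $ka$, and the second has order $j \leqslant ka + k(n+1)S$ by \eqref{eq:TS}. This proves the claim. By Lemma \ref{lem:Count} and \eqref{eq:Fujita},
\begin{equation} \label{eq:VolD}
\lim_{k \to \infty} P_k^{n+1} = \Vol(D) = (n+1)V(S + a).
\end{equation}

\emph{Step 2: intersection numbers.} We show that for every $N = xL + B \in \Lambda_W$, with $y = \ord_F B$,
\begin{equation} \label{eq:Limit}
\lim_{k \to \infty} P_k^n \cdot N = V\big(x((n+1)S + na) + y\big).
\end{equation}
This is the usual argument for differentiating the volume, cf.\ \cite{BFJ09}. The statement is linear in $N$ and $\Lambda_W$ contains the ample divisor $H$, so we may assume that $N$ is ample. Put
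$$\Phi(\tau) = V(1 + \tau x)^n\big((1 + \tau x)S + a + \tau y\big).$$
For small rational $\tau$ of either sign, \eqref{eq:Siu} and Lemma \ref{lem:Count} give
$$\frac{P_k^{n+1}}{n+1} + \tau\,P_k^n \cdot N \leqslant \frac{\Vol(P_k + \tau N)}{n+1} \leqslant \frac{\Vol(D + \tau N)}{n+1} \leqslant \Phi(\tau).$$
By \eqref{eq:VolD} it follows that $\limsup_k \big(\tau\,P_k^n \cdot N\big) \leqslant \Phi(\tau) - \Phi(0)$. Dividing by $\tau$ and letting $\tau \to 0$ from both sides, we get $P_k^n \cdot N \to \Phi'(0)$, which is \eqref{eq:Limit}.

For $N = H$ we have $(x, y) = (1, a)$, so $P_k^n \cdot H \to \Vol(D)$. Thus Proposition \ref{prop:Tele} applies, and we pass to a subsequence along which
\begin{equation} \label{eq:Discrep}
P_k^n \cdot K_{W_k/W} \to 0.
\end{equation}

\emph{Step 3: the test configurations.} Let $j_k$ be the largest $j$ for which the summand in \eqref{eq:Uk} is nonzero. We regard $U_k$ as a space of sections of $kL + j_k(X \times \{0\})$ on $X \times \PP^1$. Its base ideal is $G \times \Gm$-invariant, because $U_k$ is. The base locus lies in $X \times \{0\}$, since $R_k \subset U_k$, and it is a proper subset of $X \times \{0\}$ by the choice of $j_k$. Let $\XX^k$ be the normalized blow-up of this ideal, let $\Xi_k \geqslant 0$ be the Cartier divisor that the ideal defines on $\XX^k$, and put
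$$\LL_k = L + \frac{j_k}{k}\,\XX^k_0 - \frac1k\,\Xi_k.$$
Then $k\LL_k$ is generated by $U_k$, so $(\XX^k, \LL_k)$ is a $G$-equivariant test configuration with $\LL_k$ nef. We may choose $W_k$ to dominate $\XX^k$, and then $\LL_k$ pulls back to $P_k$ by \eqref{eq:Uk}. In particular $e(\LL_k) \to S + a$, and the projection formula gives
$$\DF(\XX^k, \LL_k) = n\,e(\LL_k) + \frac{P_k^n \cdot K_{W/\PP^1}}{V} + \frac{P_k^n \cdot K_{W_k/W}}{V}.$$
The divisor $K_{W/\PP^1} = -L + K_\pi$ belongs to $\Lambda_W$ and has $(x, y) = (-1, A)$. By \eqref{eq:Limit} and \eqref{eq:Discrep},
$$\DF(\XX^k, \LL_k) \to n(S + a) + \big(A - (n+1)S - na\big) = A - S.$$

It remains to bound the norm. The image of $\Xi_k$ in $X$ has dimension less than $n$, so $\lambda(\LL_k) = j_k/k$. As $L^{n+1} = 0$, the divisors $L$ and $\LL_k$ are nef, and $\Xi_k$ is effective, we have
$$\LL_k^n \cdot L = \sum_{i=0}^{n-1} (\LL_k - L) \cdot \LL_k^i \cdot L^{n-i} \leqslant nV\lambda(\LL_k).$$
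By \eqref{eq:Limit} the left hand side tends to $V((n+1)S + na)$. Hence
$$\liminf \JNA(\XX^k, \LL_k) \geqslant \frac{n+1}{n}S + a - (S + a) = \frac Sn,$$
as required.
\end{proof}

It is known that $\delta$ and the Ding invariant can be compared without the minimal model program; see Boucksom and Jonsson \cite{BoJ18}. We give a direct equivariant argument in the same spirit.

\begin{prop} \label{prop:Ding}
Let $G \subset \aut(X)$ be a closed connected subgroup and let $0 \leqslant \varepsilon \leqslant 1$. If $\delta_G(X) \geqslant 1 + n\varepsilon$, then $\Ding \geqslant \varepsilon\JNA$ on every $G$-equivariant test configuration $(\XX, \LL)$.
\end{prop}

\begin{proof}
By equivariant resolution \cite[3.9.1]{Kol07} there is a $G \times \Gm$-equivariant model $W$ which dominates $\XX$ and whose boundary components form a simple normal crossing divisor. On $W$ we have $\LL \sim_\QQ L + B$ with $B$ supported on $W_0$. After adding a multiple of $\XX_0$, we may assume that $\LL$ is semiample and $B$ is effective.

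Let $K_W + \Delta_W$ be the pullback of $K_\XX + \Delta$. The divisor $\Delta_W + K_\pi + B$ is $\QQ$-linearly trivial and supported on $W_0$, so it is zero. Since $X$ is klt, the components of $\Delta_W$ outside $W_0$ have coefficients less than one. By \eqref{eq:Gauss} we obtain
$$\lct(\XX, \Delta; \XX_0) = \min_{F \subset W_0} \frac{1 + \ord_F(K_\pi + B)}{b_F} = 1 + \min_{F \subset W_0} \big(A(v_F) + w_F(B)\big).$$
Choose a component $F$ attaining the minimum, and put $v = v_F$ and $y = w_F(B)$. The connected group $G$ preserves $F$. So $v$ is trivial or belongs to $\dival^G_X$, and in either case $A(v) - S(v) \geqslant n\varepsilon S(v)$. By Lemma \ref{lem:Count}, the number $\theta = S(v) + y - e(\LL)$ is nonnegative, and
$$\Ding(\XX, \LL) = A(v) - S(v) + \theta \geqslant \varepsilon\big(nS(v) + \theta\big).$$

The number $\lambda = \lambda(\LL)$ is the coefficient of $B$ along the strict transform of $X \times \{0\}$, since no other component of $W_0$ dominates $X$. For sufficiently divisible $m$, some section $\sum t^{-j}s_j$ of $m(L + B)$ does not vanish along this strict transform, which means that $s_{m\lambda} \neq 0$. By \eqref{eq:Sections} and \eqref{eq:TS},
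$$m\lambda - my \leqslant v(s_{m\lambda}) \leqslant (n+1)\,m\,S(v).$$
Therefore $\JNA(\XX, \LL) = \lambda - e(\LL) \leqslant nS(v) + \theta$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
In each implication, $\varepsilon > 0$ gives the uniform statement and $\varepsilon = 0$ gives the semistable one.

$(1) \Rightarrow (3)$. Assume that $\DF \geqslant \varepsilon\JNA$ on $G$-equivariant test configurations. Proposition \ref{prop:Approx} gives $A(v) - S(v) \geqslant \varepsilon S(v)/n$ for every $v \in \dival^G_X$. Hence $\delta_G(X) \geqslant 1 + \varepsilon/n$.

$(3) \Rightarrow (2)$. Apply Proposition \ref{prop:Ding} with $\varepsilon = \min\{1, (\delta_G(X) - 1)/n\}$.

$(2) \Rightarrow (1)$. This follows from Berman's inequality $\DF \geqslant \Ding$ \cite{Ber16}, whose proof we recall. Put $\tau = \lct(\XX, \Delta; \XX_0)$. The coefficients of $\Delta + \tau\XX_0$ are at most one, so $\Delta \leqslant (1 - \tau)\XX_0$. Since $K_{\XX/\PP^1} \sim_\QQ -\LL - \Delta$ and $\LL$ is relatively nef,
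$$\DF(\XX, \LL) = -e(\LL) - \frac{\LL^n \cdot \Delta}{V} \geqslant -e(\LL) + \tau - 1 = \Ding(\XX, \LL).$$
This completes the proof.
\end{proof}

\begin{rmk}
The group $G$ is not assumed to be reductive. Its connectedness is used only once, to see that the component $F$ in Proposition \ref{prop:Ding} is invariant. In Proposition \ref{prop:Approx} the group enters only through the invariance of the spaces $U_k$.
\end{rmk}

\end{document}
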